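\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newcommand{\qed}{\hfill$\Box$}

\title{Monotone rainbow paths and augmenting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_1,\dots,P_N$ be augmenting paths of a matching $M$. An
augmenting path is called {\em monotone} if its edges outside $M$ can
be taken from the paths $P_i$ in strictly increasing order of the
indices. In bipartite graphs $|M|+1$ paths force a monotone one, and
this is what lies behind the $n-\sqrt n$ bound for rainbow matchings.
We show that in general graphs the number of paths needed is
$2^{\Theta(|M|)}$. Thus the conjecture of Aharoni, Berger, Chudnovsky
and Zerbib on strongly rainbow augmenting paths cannot be proved
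through monotonicity.

For paths of length at most five we show that $2|M|+1$ paths do force
a monotone one. This proves the conjecture for such paths, and neither
the number of paths nor their length can be improved in the monotone
statement. The full conjecture remains open. We also find the exact
bound for ordinary undirected paths between terminals: if there are
$y$ non-terminal vertices, then $y+1$ paths suffice, where $2y+1$ was
known.
\end{abstract}

\section{Introduction - Rainbow augmenting paths in general graphs}

Aharoni, Berger, Chudnovsky and Zerbib \cite{ABCZ} asked how many
augmenting paths are needed to assemble a rainbow one, when disjoint
paths are allowed to have the same color. Let $M$ be a matching in a
graph. The vertices not covered by $M$ are {\em exposed}, and an {\em
augmenting path} is an $M$-alternating path between two distinct
exposed vertices. A {\em bundle} is a set of vertex disjoint
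augmenting paths. Given a family of bundles, an augmenting path is
{\em strongly rainbow} if its edges outside $M$ can be taken from
distinct bundles. The length of a path is the number of its edges.

\begin{conjecture}[\cite{ABCZ}]\label{conj}
If $H_1,\dots,H_m$ are bundles and $\sum_{i=1}^m|H_i|>2|M|$, then
there is a strongly rainbow augmenting path.
\end{conjecture}

The case when each bundle is a single path was proved by Aharoni,
Berger, Chudnovsky, Howard and Seymour \cite{ABCHS}, and its extremal
families were described in \cite{ABKK}. Conjecture \ref{conj} would
imply that $n$ matchings of size $n$ in any graph have a rainbow
matching of size $n-\sqrt{2n}$. This would extend the $n-\sqrt n$
bound of Woolbright \cite{WO} and of Brouwer, de Vries and Wieringa
\cite{BVW} on partial transversals of Latin squares. By other methods
Munh\'a Correia, Pokrovskiy and Sudakov \cite{MPS} obtained
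$n-20n^{7/8}$ for large $n$.

In bipartite graphs bundles are handled through a stronger property.
Let $P_1,\dots,P_N$ be a sequence of augmenting paths, with
repetitions allowed. An augmenting path is {\em monotone} if, starting
from one of its ends, its edges outside $M$ are $e_1,\dots,e_t$, where
$e_s\in P_{i_s}$ and $i_1<\dots<i_t$. If we list the paths of a family
bundle by bundle, then every monotone path is strongly rainbow.
Otherwise some $e_s$ and $e_{s+1}$ would be taken from two different
paths of one bundle, and both paths would contain the edge of $M$
between $e_s$ and $e_{s+1}$.

In a bipartite graph any $|M|+1$ augmenting paths have a monotone one
(see \cite{ABCZ}, where this is traced to \cite{AKZ}). The theorem of
\cite{ABCHS} gives no monotonicity. In \cite{ABCZ} a monotone analogue
of Conjecture \ref{conj} is proved for ordinary paths in two ways, and
the two proofs are offered as possible strategies for the conjecture.
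This leads to the following problem.

\begin{problem}\label{prob}
How many augmenting paths force a monotone augmenting path in a
general graph? In particular, are $2|M|+1$ enough?
\end{problem}

In this paper we answer the second question, and we answer the first
one up to the base of the exponent. We do not settle Conjecture
\ref{conj} in full. Our first result is that for short paths $2|M|+1$
is the right number.

\begin{theorem}\label{short}
Any sequence of more than $2|M|$ augmenting paths of length at most
five has a monotone augmenting path. Consequently, Conjecture
\ref{conj} is true for paths of length at most five.
\end{theorem}

For longer paths the answer is very different.

\begin{theorem}\label{lower}
For all integers $g\ge 0$ and $q\ge 1$ there is a matching $M$ of size
$2g+q$ and a sequence of $2^{g+1}q$ augmenting paths of length $4g+3$
that has no monotone augmenting path.
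\end{theorem}

For $g=0$ the construction is one of the extremal families of
\cite{ABKK}, and it shows that $2|M|$ cannot be lowered in Theorem
\ref{short}. For $g=1$ we get $4|M|-8$ paths of length seven, so the
bound on the length cannot be raised either. The next result shows
that exponential growth in the length is the worst that can happen.

\begin{theorem}\label{upper}
Any sequence of more than $2^{l+2}|M|$ augmenting paths of length at
most $2l+1$ has a monotone augmenting path.
\end{theorem}

Let $f(k)$ denote the largest number of terms in a sequence of
augmenting paths of a matching of size $k$ that has no monotone
augmenting path. We use Theorem \ref{lower} with $q\in\{1,2\}$ and
$2g+q=k$, and Theorem \ref{upper} with $l=k$.

\begin{corollary}\label{expo}
For every $k\ge 1$ we have $2^{(k+1)/2}\le f(k)\le k2^{k+2}$.
\end{corollary}

Therefore an argument that always produces a monotone path cannot
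prove Conjecture \ref{conj}, even with a polynomial in place of
$2|M|$. The construction does not refute the conjecture itself. Its
paths pairwise intersect, so every bundle is a single path and the
theorem of \cite{ABCHS} applies.

We also find the exact bound for ordinary undirected paths. Let the
vertex set of a graph be the disjoint union of $S$ and $Y$, where the
set $S$ of {\em terminals} is partitioned into classes. A {\em Mader
path} is a path whose ends are terminals of different classes and
whose inner vertices are in $Y$. Monotone and strongly rainbow paths
are defined as before, now taking all edges of the path into account.
For classes of size one it is proved in \cite{ABCZ} that $2|Y|+1$
paths force a monotone one. This is sharp in the setting of that
paper, where the paths are directed and the directions must be
respected. Without directions the factor two disappears.

\begin{theorem}\label{mader}
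Any sequence of more than $|Y|$ Mader paths has a monotone Mader path.
Consequently, if each $H_i$ is a set of Mader paths no two of which
share a vertex of $Y$, and $\sum|H_i|>|Y|$, then there is a strongly
rainbow Mader path.
\end{theorem}

The second statement follows as above, since consecutive edges of a
Mader path meet in $Y$. Both statements are sharp, as $|Y|$ copies of
a Mader path through all of $Y$ show.

We can apply Theorem \ref{mader} to cycles through a vertex $v$ of a
simple graph. Replace $v$ by terminals of degree one, one for each
edge at $v$, and let each terminal form a class. Then the Mader paths
correspond to the cycles through $v$.

\begin{corollary}
Let $v$ be a vertex of a simple graph on $n$ vertices, and let each
$H_i$ be a set of cycles through $v$ that pairwise meet only in $v$.
If $\sum|H_i|\ge n$, then there is a cycle through $v$ whose edges can
be taken from distinct sets $H_i$.
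\end{corollary}

In the proofs of Theorems \ref{short} and \ref{mader} we grow a set of
reachable vertices one color at a time, as in \cite{WO} and
\cite{BVW}. We do this from both ends of the sequence and then look at
a path on which the two processes together make little progress. The
second proof in \cite{ABCZ} also has two phases, and the comparison of
forward and backward reachability is familiar from temporal graphs
(see \cite{BGMR}). The proof of Theorem \ref{upper} uses set pairs in
the manner of Monien's representative families \cite{MO}.

Corollary \ref{expo} leaves the base of the exponent between $\sqrt2$
and $2$.

\begin{problem}
Does $f(k)^{1/k}$ converge, and if so, what is its limit?
\end{problem}

\section{Proofs}

\subsection{Proof of Theorem \ref{short}}

Let $P_1,\dots,P_N$ be the paths, where $N>2|M|$, and suppose that
there is no monotone augmenting path. A path of length one would be
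monotone, so every $P_i$ has length three or five.

An {\em entry} is a triple $(i,x,a)$, where $x$ is an end of $P_i$ and
$xa$ is an edge of $P_i$. We say that this entry is {\em at} $a$, that
its {\em index} is $i$ and that its {\em root} is $x$. It {\em belongs
to} the edge of $M$ that contains $a$. Each path has two entries. They
belong to the same edge of $M$ if the path has length three, and to
different edges if it has length five.

\begin{claim}\label{opposite}
If $ab\in M$ and $(i,x,a)$, $(j,y,b)$ are entries, then $i=j$ or
$x=y$.
\end{claim}

If not, then $xaby$ is an augmenting path, and it is monotone from one
of its ends.

\medskip

Call an entry $(i,x,a)$ {\em left-old} if the set of roots of the
entries at $a$ with index less than $i$ contains $x$ or has at least
two elements. Otherwise call it {\em left-new}. Define {\em right-old}
and {\em right-new} in the same way, using the indices greater than
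$i$. We give weights to the entries as follows.
\begin{itemize}
\item An entry of a path of length three has weight $1$.
\item An entry of a path of length five gets weight $1$ for being
left-new and a further weight $1$ for being right-new.
\end{itemize}

\begin{claim}\label{weight}
The entries that belong to an edge $e=ab$ of $M$ have total weight at
most $4$.
\end{claim}

\noindent{\bf Case 1.} No $P_i$ of length three contains $e$, and all
entries of $e$ are at the same vertex. The left-new entries have
distinct roots, so any entry that comes after two of them is left-old.
Thus at most two entries are left-new, and in the same way at most two
are right-new.

\medskip

\noindent{\bf Case 2.} No $P_i$ of length three contains $e$, and
there are entries both at $a$ and at $b$. The entries of $e$ have
distinct indices, so by Claim \ref{opposite} all of them have the same
root. Hence at each of $a$ and $b$ only the first entry is left-new
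and only the last one is right-new.

\medskip

\noindent{\bf Case 3.} Some $P_s=xaby$ contains $e$. Its entries have
total weight $2$. Consider the remaining entries of $e$. By Claim
\ref{opposite}, those at $a$ have root $y$ and those at $b$ have root
$x$. Suppose first that both kinds occur. Since $x\ne y$, Claim
\ref{opposite} shows that all remaining entries have the same index.
So they are the two entries of one path of length three, and their
total weight is $2$. Suppose next that at most one kind occurs. Then
the remaining entries come from paths of length five, they are at the
same vertex and they have the same root. Only the first of them can be
left-new and only the last can be right-new, so their total weight is
at most $2$. This proves Claim \ref{weight}.

\medskip

The sum of all weights is at most $4|M|<2N$, so the two entries of
some $P_i$ have total weight at most $1$. This path has length five,
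say $P_i=xabb'a'y$. One of its entries is both left-old and right-old,
and the other has at least one of these properties. After reversing
the notation for $P_i$ if necessary, we may assume that $(i,x,a)$ is
left-old and $(i,y,a')$ is right-old.

Let $X$ be the set of roots of the entries at $a$ with index less than
$i$, and let $Z$ be the set of roots of the entries at $a'$ with index
greater than $i$. Both sets are nonempty. Either one of them has at
least two elements, or $X=\{x\}$ and $Z=\{y\}$. In both cases we can
select distinct vertices $x'\in X$ and $y'\in Z$. Then $x'abb'a'y'$ is
an augmenting path. Its first edge lies on a path before $P_i$, the
edge $bb'$ lies on $P_i$, and its last edge lies on a path after
$P_i$. So it is monotone, a contradiction. \qed

\subsection{Proof of Theorem \ref{lower}}

The second subscripts below are taken modulo $2$. There are two
exposed vertices, $u_{0,0}$ and $u_{0,1}$, and $M$ consists of the
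$2g+q$ edges
$$v_{h,\varepsilon}u_{h,\varepsilon}\quad(1\le h\le g,\
\varepsilon=0,1),\qquad a_{r,0}a_{r,1}\quad(1\le r\le q).$$
We write the integers $0\le t<2^g$ with $g$ binary digits and denote
the $h$-th digit of $t$ by $d_h(t)$, the first digit being the most
significant. For $0\le t<2^g$, $1\le r\le q$ and $\delta\in\{0,1\}$,
let $P(t,r,\delta)$ be the augmenting path whose edges outside $M$ are
$$u_{h-1,\varepsilon}\,v_{h,\varepsilon+d_h(t)}\quad(1\le h\le g,\
\varepsilon=0,1),\qquad
u_{g,\varepsilon}\,a_{r,\varepsilon+\delta}\quad(\varepsilon=0,1).$$
It consists of two disjoint paths that climb from the exposed vertices
through the levels $h=1,\dots,g$ and are joined through
$a_{r,0}a_{r,1}$. Its length is $4g+3$. We list each of these
$2^{g+1}q$ paths once, in nondecreasing order of $t$. The {\em shift}
of an edge outside $M$ is the difference of the second subscripts of
its ends, modulo $2$.

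Suppose that $Q$ is a monotone augmenting path, and follow it in the
direction of increasing indices. For $h<g$ the edges outside $M$ at a
vertex $u_{h,\varepsilon}$ lead only to $v_{h+1,0}$ and $v_{h+1,1}$.
So $Q$ climbs through all the levels and then traverses an edge
$a_{r,0}a_{r,1}$. From there it can only go to $u_{g,0}$ or $u_{g,1}$.
The edges outside $M$ at a vertex $v_{h,\varepsilon}$ lead only to
$u_{h-1,0}$ and $u_{h-1,1}$, so $Q$ now descends through all the
levels. Thus its edges outside $M$ are, in order,
$$e_1,\dots,e_g,e_{g+1},f_{g+1},f_g,\dots,f_1,$$
where for $h\le g$ the edges $e_h$ and $f_h$ join
$\{u_{h-1,0},u_{h-1,1}\}$ to $\{v_{h,0},v_{h,1}\}$, while $e_{g+1}$
and $f_{g+1}$ join $\{u_{g,0},u_{g,1}\}$ to $\{a_{r,0},a_{r,1}\}$.
Since $Q$ is a path, $e_h$ and $f_h$ are disjoint, and therefore
\begin{equation}\label{shift}
e_h\mbox{ and }f_h\mbox{ have the same shift}\qquad(1\le h\le g+1).
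\end{equation}

Let $s_h$ and $t_h$ be the first parameters of the paths from which
$e_h$ and $f_h$ are taken, respectively. By monotonicity
\begin{equation}\label{nested}
s_1\le\dots\le s_{g+1}\le t_{g+1}\le\dots\le t_1.
\end{equation}

\begin{claim}\label{digits}
For $1\le h\le g+1$ the numbers $s_h$ and $t_h$ agree in their first
$h-1$ digits.
\end{claim}

For $h=1$ there is nothing to prove. Suppose that the claim holds for
some $h\le g$. The shifts of $e_h$ and $f_h$ are $d_h(s_h)$ and
$d_h(t_h)$, so by (\ref{shift}) the numbers $s_h$ and $t_h$ agree in
their first $h$ digits. The integers that begin with these $h$ digits
form an interval. By (\ref{nested}) this interval contains $s_{h+1}$
and $t_{h+1}$, so the claim holds for $h+1$.

\medskip

Claim \ref{digits} with $h=g+1$ gives $s_{g+1}=t_{g+1}$. The edges
$e_{g+1}$ and $f_{g+1}$ meet the same edge $a_{r,0}a_{r,1}$, and by
(\ref{shift}) they have the same shift $\delta$. So both are taken
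from the path $P(s_{g+1},r,\delta)$. This is impossible, because the
indices increase strictly along $Q$. \qed

\subsection{Proof of Theorem \ref{upper}}

We need the skew version of Bollob\'as's theorem on set pairs, due to
Frankl \cite{FR} and Kalai \cite{KA}.

\begin{theorem}[\cite{FR}, \cite{KA}]\label{skew}
Let $A_1,\dots,A_m$ be sets of size at most $a$ and let
$B_1,\dots,B_m$ be sets of size at most $b$. If $A_i\cap
B_i=\emptyset$ for all $i$ and $A_i\cap B_j\ne\emptyset$ for all
$i<j$, then $m\le\binom{a+b}{a}$.
\end{theorem}

Suppose that $P_1,\dots,P_N$ have length at most $2l+1$ and that there
is no monotone augmenting path. Fix $i$, choose a direction on $P_i$
and write
$$P_i=u_0v_1u_1\dots v_pu_pv_{p+1},$$
where $p\le l$ and $v_tu_t\in M$ for $1\le t\le p$. Call
$t\in\{0,\dots,p\}$ {\em good for $i$} if there is an alternating path
$R$ from an exposed vertex to $u_t$ with the following properties.
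\begin{itemize}
\item $R$ has length $2t$.
\item The edges of $R$ outside $M$, in their order on $R$, can be
taken from paths with strictly increasing indices, all less than $i$.
\item $R$ contains no vertex that comes after $u_t$ on $P_i$.
\end{itemize}
The path with the single vertex $u_0$ shows that $0$ is good. The
number $p$ is not good, since otherwise the edge $u_pv_{p+1}$ of $P_i$
would complete $R$ to a monotone augmenting path. So we can select
$t\in\{1,\dots,p\}$ such that $t-1$ is good for $i$ and $t$ is not. We
say that $i$ has {\em type} $(u_t,t)$.

Take a path showing that $t-1$ is good and extend it by the edges
$u_{t-1}v_t$ and $v_tu_t$. We get an alternating path $R_i$ of length
$2t$ that ends in $u_t$ and contains no later vertex of $P_i$. Its
edges outside $M$ come from paths with strictly increasing indices,
all at most $i$.

Let $A_i$ consist of the exposed end of $R_i$ and of the edges of $M$
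on $R_i$ other than $v_tu_t$. Let $B_i$ consist of the vertex
$v_{p+1}$ and of the edges $v_su_s$ with $t<s\le p$. Then
$$|A_i|=t,\qquad |B_i|\le l+1-t,\qquad A_i\cap B_i=\emptyset.$$

\begin{claim}\label{cross}
If $i<j$ have the same type, then $A_i\cap B_j\ne\emptyset$.
\end{claim}

Let the common type be $(w,t)$. The path $R_i$ has the first two
properties that would make $t$ good for $j$. Since $t$ is not good for
$j$, the path $R_i$ contains a vertex $z$ that comes after $w$ on
$P_j$. If $z$ is exposed, then $z\in A_i\cap B_j$. Otherwise the edge
of $M$ at $z$ lies on both $R_i$ and $P_j$. It is not the edge of $M$
at $w$, because the partner of $w$ comes before $w$ on $P_j$. So this
edge is in $A_i\cap B_j$, and the claim follows.

\medskip

By Claim \ref{cross} and Theorem \ref{skew}, at most $\binom{l+1}{t}$
indices have a given type $(w,t)$. The vertex $w$ is covered by $M$,
so
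$$N\le 2|M|\sum_{t=1}^{l}\binom{l+1}{t}\le 2^{l+2}|M|,$$
which proves the theorem. \qed

\subsection{Proof of Theorem \ref{mader}}

Let $P_1,\dots,P_N$ be Mader paths, where $N>|Y|$, and suppose that
there is no monotone Mader path. We define sets $S=A_0\subseteq
A_1\subseteq\dots\subseteq A_N$ and assign a class $\alpha(v)$ to
every $v\in A_N$. For a terminal $v$, let $\alpha(v)$ be its own
class.

Suppose that $A_{i-1}$ has been defined. If $V(P_i)\subseteq A_{i-1}$,
set $A_i=A_{i-1}$. Otherwise we get $A_i$ by adding to $A_{i-1}$ the
first and the last vertex of $P_i$ that are outside $A_{i-1}$. These
two vertices coincide only if $P_i$ has exactly one vertex outside
$A_{i-1}$. The ends of $P_i$ are terminals, so each added vertex $v$
has a neighbor $u\in A_{i-1}$ on $P_i$. We select such a neighbor and
set $\alpha(v)=\alpha(u)$.

The same process, applied to $P_N,\dots,P_1$ in this order, gives sets
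$S=B_{N+1}\subseteq B_N\subseteq\dots\subseteq B_1$ and a class
$\beta(v)$ for every $v\in B_1$. Here $B_i$ is obtained from $B_{i+1}$
by using $P_i$. By induction we have the following two properties.
\begin{enumerate}
\item For every $v\in A_i$ there is a path from a terminal of class
$\alpha(v)$ to $v$ that contains no other terminal. Its edges, in
order, come from paths with strictly increasing indices, all at most
$i$.
\item For every $v\in B_i$ there is a path from $v$ to a terminal of
class $\beta(v)$ that contains no other terminal. Its edges, in order,
come from paths with strictly increasing indices, all at least $i$.
\end{enumerate}

\begin{claim}\label{labels}
If $uv$ is an edge of $P_i$, $u\in A_{i-1}$ and $v\in B_{i+1}$, then
$\alpha(u)=\beta(v)$.
\end{claim}

To see this, join the path to $u$ given by property 1, the edge $uv$,
and the path from $v$ given by property 2. We get a walk from a
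terminal of class $\alpha(u)$ to a terminal of class $\beta(v)$. Its
inner vertices are in $Y$, and its edges come from paths with strictly
increasing indices. If the two classes were different, then deleting
closed subwalks would leave a monotone Mader path.

\medskip

Since
$$\sum_{i=1}^N\bigl(|A_i\setminus A_{i-1}|+|B_i\setminus
B_{i+1}|\bigr)\le 2|Y|<2N,$$
the $i$-th term of this sum is at most $1$ for some $i$. Reversing the
sequence exchanges the two processes and does not change the set of
monotone paths. So we may assume that $B_i=B_{i+1}$ and $|A_i\setminus
A_{i-1}|\le 1$. Then all vertices of $P_i$ are in $B_{i+1}$, and all
but at most one of them are in $A_{i-1}$.

Write $P_i=w_0w_1\dots w_p$, and let $X\ne X'$ be the classes of $w_0$
and $w_p$. If $w_j$ and $w_{j+1}$ are both in $A_{i-1}$, then Claim
\ref{labels} applies to their edge in both directions and gives
\begin{equation}\label{step}
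\alpha(w_j)=\beta(w_{j+1}),\qquad \beta(w_j)=\alpha(w_{j+1}).
\end{equation}

\noindent{\bf Case 1.} $V(P_i)\subseteq A_{i-1}$. We have
$\alpha(w_0)=\beta(w_0)=X$, so (\ref{step}) gives
$\alpha(w_j)=\beta(w_j)=X$ for every $j$. This contradicts
$\alpha(w_p)=X'$.

\medskip

\noindent{\bf Case 2.} Exactly one vertex $w_t$ is outside $A_{i-1}$.
Then $0<t<p$. Using (\ref{step}) from the two ends of $P_i$, we get
$\alpha(w_{t-1})=X$ and $\alpha(w_{t+1})=X'$. Claim \ref{labels},
applied to the two edges of $P_i$ at $w_t$, now gives
$X=\beta(w_t)=X'$. This contradiction completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ABCHS} R. Aharoni, E. Berger, M. Chudnovsky, D. Howard,
P. Seymour, Large rainbow matchings in general graphs, {\em European
J. Combin.} 79 (2019), 222--227.

\bibitem{ABCZ} R. Aharoni, E. Berger, M. Chudnovsky, S. Zerbib,
Rainbow paths and large rainbow matchings, arXiv:2012.14992.

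\bibitem{ABKK} R. Aharoni, J. Briggs, J. Kim, M. Kim, Badges and
rainbow matchings, arXiv:2004.07590.

\bibitem{AKZ} R. Aharoni, D. Kotlar, R. Ziv, Uniqueness of the extreme
cases in theorems of Drisko and Erd\H os--Ginzburg--Ziv, {\em European
J. Combin.} 67 (2018), 222--229.

\bibitem{BGMR} P. Bastide, C. Groenland, L. Michel, C. Rambaud,
Improved exploration of temporal graphs, preprint, 2025.

\bibitem{BVW} A. E. Brouwer, A. J. de Vries, R. M. A. Wieringa, A
lower bound for the length of partial transversals in a Latin square,
{\em Nieuw Arch. Wisk.} 26 (1978), 330--332.

\bibitem{FR} P. Frankl, An extremal problem for two families of sets,
{\em European J. Combin.} 3 (1982), 125--127.

\bibitem{KA} G. Kalai, Intersection patterns of convex sets, {\em
Israel J. Math.} 48 (1984), 161--174.

\bibitem{MO} B. Monien, How to find long paths efficiently, {\em Ann.
Discrete Math.} 25 (1985), 239--254.

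\bibitem{MPS} D. Munh\'a Correia, A. Pokrovskiy, B. Sudakov, Short
proofs of rainbow matching results, arXiv:2108.07734.

\bibitem{WO} D. E. Woolbright, An $n\times n$ Latin square has a
transversal with at least $n-\sqrt n$ distinct symbols, {\em J.
Combin. Theory Ser. A} 24 (1978), 235--237.

\end{thebibliography}

\end{document}
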